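\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Roman{main}}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Hl}{H}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
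\newcommand{\sP}{\mathcal P}
\newcommand{\sH}{\mathcal H}
\newcommand{\arr}{\longrightarrow}

\begin{document}
\title[Fundamental groups and Frobenius fields]{Fundamental Groups and Frobenius Fields of Projective Curves in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective curve of genus $g\geq 2$ over $\overline{\F}_p$. Tamagawa conjectured that the profinite group $\pi_1(X)$ determines $X$, and proved that it does so up to finitely many possibilities. For $p=2$ we show that this group, taken without any Galois action, detects how primes split in the totally real field generated by Frobenius plus Verschiebung on the Jacobian. It follows that $\pi_1(X)$ determines this field on a set of curves of density one, and that it decides whether the Jacobian of an ordinary curve of prime genus is simple. Under explicit hypotheses we also recover the isogeny classes of Prym varieties.
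\end{abstract}
\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field and $X$ a smooth, connected and projective curve of genus $g\geq2$ over $k$. Since the work of M. Nori \cite{Nori}, the finite torsors over $X$ have been studied through the tensor category of essentially finite vector bundles. I. Biswas and J. P. dos Santos \cite{BDS}, and F. Tonini and L. Zhang \cite{TZ} in the setting of normal stacks, recognized these as the bundles which become free on some proper cover. Those which become free on a separable cover form the category of $k$-representations of the \'etale fundamental group $\pi_1(X)$. These results describe the category in terms of $X$. We are concerned with the opposite direction: what does the abstract tensor category, or equivalently the abstract profinite group $\pi_1(X)$, remember about $X$?

In characteristic zero it remembers only the genus. For $k=\overline{\F}_p$ a conjecture of A. Tamagawa (see \cite{T2}, \cite{Ya}) predicts that it determines the scheme $X$. The analogous statement was proved for affine curves of genus zero in \cite{T1} and for once-punctured elliptic curves, $p$ odd, in \cite{Sa}. For projective curves the main result is due to Tamagawa \cite{T3}, after F. Pop and M. Sa\"idi \cite{PS} and M. Raynaud \cite{R3}: only finitely many curves have a given fundamental group. Its proof compares the closed and the generic fibre of a family, and does not say how to tell two given curves apart. The $p$-ranks of the \'etale covers of $X$ can be read from $\pi_1(X)$, but for covers of bounded degree they are constant on a dense open subset of the moduli space. In this paper we extract from $\pi_1(X)$, for $p=2$, a number field attached to the zeta function of $X$.

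We need some terminology. Let $A$ be a simple ordinary abelian variety over $\overline{\F}_p$, and let $\pi$ be its Frobenius over a large finite field $\F_q$. Then $\End(A)\otimes\Q=\Q(\pi)$ is a CM field of degree $2\dim A$. We call its maximal real subfield
$$F(A)=\Q(\pi+q/\pi)$$
the \emph{real Frobenius field} of $A$. It has degree $\dim A$. A number field of degree $n$ is called \emph{generic} if its Galois closure has group $S_n$.

\begin{main}\label{jacobian}
Let $X$ and $X'$ be smooth, connected and projective curves over $\overline{\F}_2$, with Jacobians $J$ and $J'$, such that $\pi_1(X)\simeq\pi_1(X')$ as profinite groups. Assume that $J$ is ordinary and simple of dimension $g\geq2$, and set $F=F(J)$. Then $J'$ is ordinary of dimension $g$, and:
\begin{enumerate}
\item if $g$ is prime, then $J'$ is simple and $F(J')$ has the same Galois closure as $F$;
\item if $F$ is generic and $g$ is odd, then $J'$ is simple and $F(J')\simeq F$;
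\item if $F$ is generic and $g$ is even, then either $J'$ is simple and $F(J')\simeq F$, or the real Frobenius field of every simple factor of $J'$ contains $\sqrt{\disc F}$.
\end{enumerate}
In particular, if $J'$ is simple and both fields are generic, then $F(J)\simeq F(J')$.
\end{main}

Almost all curves satisfy these hypotheses. In the next statement curves over $\F_q$ are counted with weight $1/|\Aut|$.

\begin{cor}
Fix $g\geq 2$ and let $q$ tend to infinity through the powers of $2$.
\begin{enumerate}
\item The proportion of curves of genus $g$ over $\F_q$ whose Jacobian is ordinary and geometrically simple, with generic real Frobenius field, tends to $1$. For these curves that field depends only on the geometric fundamental group.
\item The largest proportion of curves of genus $g$ over $\F_q$ having one and the same geometric fundamental group tends to $0$.
\end{enumerate}
\end{cor}

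Thus two random curves have non-isomorphic geometric fundamental groups with probability tending to $1$. This is not a formal consequence of the finiteness theorem, because the group is allowed to vary with $q$.

The idea of the proof is to look at the cyclic \'etale covers $f\colon Y\arr X$ of large prime degree $\ell$, and to ask whether the theta divisor of $Y$ contains a translate of $f^*J$. In characteristic $2$ this can be decided from the cohomology of the finite line bundles on $Y$, hence from $\pi_1(X)$. The answer depends on how $\ell$ splits in $F$. If $F$ has a prime of degree one over $\ell$, some $Y$ maps to an abelian variety on which there is a very small polarization, and a translate exists. If $\ell$ is inert, a translate would break the polarization $\ell\Theta$ of $J$ into two pieces, each of degree at least that of $\ell\Theta$. The Chebotarev theorem then compares $F(J)$ with $F(J')$.

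The same argument applies to Prym varieties. There the real field determines the CM field, and we obtain isogenies.

\begin{main}\label{prym}
Let $X$ and $X'$ be smooth, connected and projective curves of genus $g\geq3$ over $\overline{\F}_2$. Let $Y\arr X$ and $Y'\arr X'$ be connected cyclic \'etale covers of degree $3$ which correspond under an isomorphism $\pi_1(X)\simeq\pi_1(X')$. Assume that their Prym varieties $P$ and $P'$ are ordinary and simple, with generic real Frobenius fields. Then:
\begin{enumerate}
\item $\End(P)\otimes\Q\simeq\End(P')\otimes\Q$;
\item if $F(P)$ has $t$ primes over $2$, then $P'$ lies in one of at most $2^{t-1}$ isogeny classes determined by $P$. If $t=1$, then $P$ and $P'$ are isogenous.
\end{enumerate}
\end{main}

For the problem of recovering a curve from the isogeny classes of its Prym varieties see \cite{Vo}. Our results fall short of Tamagawa's conjecture: we do not recover the curve, and we treat only $p=2$ (see \ref{odd p}).

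Several of the tools are borrowed. The link between theta divisors and $p$-ranks, the use of first Chern classes on the Jacobian, and the use of small polarizations on isogenous abelian varieties to produce non-ordinary covers all go back to Raynaud \cite{R1}, \cite{R2}. Lemmas \ref{boxall} and \ref{odd order} are due to J. Boxall \cite{Bo} and to G. Anderson and R. Indik \cite{AI}, and results of this kind already enter the proofs of the finiteness theorem. Abelian varieties inside loci of effective divisor classes were studied in \cite{AH} and \cite{DF}. What is new, to our knowledge, is the arithmetic dichotomy of Propositions \ref{inert} and \ref{split}.

\section{Preliminaries}

From now on $k=\overline{\F}_2$. A curve is a smooth, connected and projective curve over $k$ of genus at least $2$. For a curve $C$ we write $g_C$ for its genus, $J_C=\Pic^0(C)$ for its Jacobian and $\Theta_C$ for the principal polarization. A line bundle $D$ on an abelian variety $A$ defines a homomorphism $\phi_D\colon A\arr A^\vee$.

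\begin{rmk}\label{abelian}
Let $A$ be a simple ordinary abelian variety over $k$, let $F=F(A)$ and let $H$ be an ample line bundle on $A$. We will use the following standard facts (see \cite[\S\S16, 19--21]{Mu} and \cite[Chapter 7]{Wa}).

The map $D\mapsto\delta_D=\phi_H^{-1}\phi_D$ is an isomorphism $\NS(A)\otimes\Q\arr F$. The bundle $D$ is ample if and only if $\delta_D$ is totally positive, and in this case
$$\deg\phi_D=h^0(D)^2,\qquad h^0(D)=h^0(H)\Nm_{F/\Q}(\delta_D).$$
Every nonzero effective divisor on $A$ is ample. For an odd prime $\ell$ the space $T_\ell(A)\otimes\Q$ is free of rank $2$ over $F\otimes\Q_\ell$. Duality of endomorphisms identifies $F(A^\vee)$ with $F$.
\end{rmk}

By a \emph{character} of $\pi_1(C)$ we mean a homomorphism $\chi\colon\pi_1(C)\arr k^\times$ with open kernel. Its order is odd. If $f\colon Y\arr C$ is the cover defined by $\ker\chi$, with group $\Gamma$, we set $L_\chi=(f_*\sO_Y\otimes\chi)^\Gamma$. By Kummer theory $\chi\mapsto L_\chi$ identifies the characters with the points of odd order of $J_C$. Restriction to an open subgroup corresponds to pullback.

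Let $\Fr$ be the absolute Frobenius of $C$ and set $B_C=\Fr_*\sO_C/\sO_C$. This is a vector bundle of Euler characteristic zero. Since the characteristic is $2$ it has rank one, so it is a line bundle of degree $g_C-1$. The following lemma is classical (see \cite{Na}, \cite[\S4]{R1}).

\begin{lem}\label{hasse witt}
Let $\chi$ be a nontrivial character of $\pi_1(C)$. Then $\dim_k\Hl^1(\pi_1(C),\chi)\leq g_C-1$. The inequality is strict if and only if $\Hl^0(C,B_C\otimes L_\chi^{2^i})\neq0$ for some $i\geq0$.
\end{lem}
\begin{proof}
Let $Y$ and $\Gamma$ be as above and put $L=L_\chi$. By Artin--Schreier theory $\Hl^1(\pi_1(Y),k)$ is the largest subspace of $\Hl^1(Y,\sO_Y)$ on which Frobenius is bijective. We tensor with $\chi$ and take invariants under $\Gamma$, which has odd order. This shows that $\Hl^1(\pi_1(C),\chi)$ is the largest subspace of $\Hl^1(C,L)$ on which $\Fr^r$ is bijective, where $r\geq1$ is such that $L^{2^r}\simeq L$.

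All the spaces $\Hl^1(C,L^{2^i})$ have dimension $g_C-1$. So the inequality holds, and it is strict exactly when one of the maps $\Fr\colon\Hl^1(L^{2^i})\arr\Hl^1(L^{2^{i+1}})$ is not injective. Since $\Hl^0(L^{2^{i+1}})=0$, the exact sequence
$$0\arr L^{2^i}\arr\Fr_*(L^{2^{i+1}})\arr B_C\otimes L^{2^i}\arr0$$
identifies the kernel of this map with $\Hl^0(B_C\otimes L^{2^i})$.
\end{proof}

\begin{defn}\label{special}
A character $\chi$ of $\pi_1(C)$ is \emph{non-ordinary} if it is nontrivial and $\dim_k\Hl^1(\pi_1(C),\chi)<g_C-1$.

Let $A\subseteq J_C$ be an abelian subvariety. A prime $\ell\geq5$ is \emph{special for $A$} if there exist a character $\chi\in A(k)$ of order $\ell$ and a character $\psi$ of $\ker\chi$ with the following property: for infinitely many $\xi\in A(k)$ of $3$-power order, the character $\psi\cdot\xi|_{\ker\chi}$ of $\ker\chi$ is non-ordinary.
\end{defn}

\begin{rmk}\label{group theoretic}
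The genus and the $2$-rank of a curve are read from the abelianization of its fundamental group. Hence the set of special primes depends only on the profinite group $\pi_1(C)$ and on the subgroup of its characters lying in $A$. A prime which is special for an abelian subvariety of $A$ is special for $A$.
\end{rmk}

The next two lemmas allow us to pass between characters and arbitrary line bundles. They are special cases of results of \cite{Bo} and \cite{AI}, and their proofs are short enough to be recalled.

\begin{lem}\label{boxall}
Let $A$ be a simple abelian variety over $k$. A closed subset $Z\neq A$ contains only finitely many points of $3$-power order.
\end{lem}
\begin{proof}
Otherwise we may assume that $Z$ is irreducible of positive dimension and that these points are dense in it. As $A$ is simple, the stabilizer of $Z$ in $A(k)$ is finite. Dividing by it, we may assume that it is trivial.

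Choose $\F_q$ over which $A$, $Z$ and the points of $A[3]$ are defined. Its Frobenius $\sigma$ acts on $T_3(A)$ as $1+3u$, so that
$$\sigma^3-1=3(1+3u+3u^2)(\sigma-1)$$
with $1+3u+3u^2$ invertible. The same holds for the powers of $\sigma$. Let $x\in Z$ have $3$-power order and not be $\F_q$-rational. If $(\sigma-1)x$ has order $3^j$, then $(\sigma^{3^{j-1}}-1)x$ has order exactly $3$. Thus $x$ lies in $Z\cap(Z-t)$ for some nonzero $t\in A[3]$. These are finitely many proper closed subsets of $Z$, which contradicts the density.
\end{proof}

\begin{lem}\label{odd order}
Let $Y$ be a curve and $M$ a line bundle on $Y$ of degree $-e<0$. Then there is an effective divisor $D$ of degree $e$ such that $M(D)$ has odd order.
\end{lem}
\begin{proof}
The group $J_Y(k)$ is torsion. Write $x_{(2)}$ for the $2$-primary component of a point $x$. Fix $y_0\in Y(k)$ and set $t=-[M(ey_0)]_{(2)}$. It is enough to find $y\in Y(k)$ with $[y-y_0]_{(2)}=t$, for then we take $D=(e-1)y_0+y$.

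Choose $\F_q$ over which $Y$, $y_0$, $t$ and the points of $J_Y(k)[2]$ are defined. Let $Q$ be the $2$-primary part of $J_Y(\F_q)$. The Galois group of $\F_q$ acts on $J_Y(k)[2^\infty]$ through a pro-$2$ group. Hence $Q$ is also the $2$-primary part of $J_Y(\F_{q^m})$ for every odd $m$.

The Lang isogeny of $J_Y$ is a torsor under $J_Y(\F_q)$. Push it out to $Q$ and pull it back along $y\mapsto[y-y_0]$. We get a geometrically connected \'etale $Q$-cover of $Y$ over $\F_q$. For $m$ odd, the Frobenius element of a point $y\in Y(\F_{q^m})$ in this cover is
$$\bigl(\mathrm{Tr}_{\F_{q^m}/\F_q}[y-y_0]\bigr)_{(2)}=m\,[y-y_0]_{(2)}.$$
By the Chebotarev theorem every element of $Q$ occurs when $m$ is large, in particular $mt$. Since $m$ is odd, we are done.
\end{proof}

We now show that an abelian variety inside a theta divisor forces the polarization to decompose.

\begin{lem}\label{decomposition}
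Let $Y$ be a curve, $A\subseteq J_Y$ a nonzero abelian subvariety and $M$ a line bundle of degree $g_Y-1$. Assume that $\Hl^0(Y,M\otimes L)\neq0$ for all $L\in A$. Then $\Theta_Y|_A$ is numerically equivalent to $D_1+D_2$, where $D_1$ and $D_2$ are nonzero effective divisors on $A$.
\end{lem}
\begin{proof}
Let $\sP$ be the Poincar\'e bundle on $Y\times A$, normalized at a point of $Y$, so that $\sP_y\in\Pic^0(A)$ for all $y\in Y$. Let $\rho\colon Y\times A\arr A$ be the projection and set $\sH^i=R^i\rho_*(M\otimes\sP)$. The theta divisor represents the inverse of the determinant of cohomology, whose formation commutes with base change. Therefore
\begin{equation}\label{theta}
\Theta_Y|_A\equiv\det\sH^1\otimes(\det\sH^0)^{-1}.
\end{equation}

Choose $L_0\in A$ for which $h=h^0(M\otimes L_0)=h^1(M\otimes L_0)$ is minimal. By hypothesis $h\geq1$. Near $L_0$ both sheaves $\sH^i$ are locally free of rank $h$ and commute with base change. There is a dense open subset $U\subseteq Y^h$ of tuples of distinct points $y_1,\dots,y_h$ such that
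$$\Hl^0\Bigl(M\otimes L_0\bigl(-\textstyle\sum y_j\bigr)\Bigr)=0,\qquad \Hl^1\Bigl(M\otimes L_0\bigl(\textstyle\sum y_j\bigr)\Bigr)=0.$$
For such a tuple, evaluation at the $y_j$ and the connecting map for simple poles at the $y_j$ give homomorphisms
$$\sH^0\arr\bigoplus_j\sP_{y_j},\qquad\bigoplus_j\sP_{y_j}\arr\sH^1.$$
Both are isomorphisms near $L_0$, and their sources are torsion free. So both are injective with torsion cokernel. Taking determinants we find effective divisors $D_1$, $D_2$ with
$$\sO(D_1)\simeq(\det\sH^0)^{-1}\otimes\bigotimes_j\sP_{y_j},\qquad\sO(D_2)\simeq\det\sH^1\otimes\bigotimes_j\sP_{y_j}^{-1}.$$
By \eqref{theta} we have $D_1+D_2\equiv\Theta_Y|_A$.

The numerical class of $D_i$ does not depend on the tuple. So if $D_i=0$ for one tuple, then $D_i=0$ for all tuples in $U$, and the class of $\bigotimes_j\sP_{y_j}$ is constant on $U$. Then $y\mapsto\sP_y$ is constant. By the seesaw principle all the line bundles on $Y$ parametrized by $A$ would be isomorphic, which contradicts $A\neq0$.
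\end{proof}

The two propositions below are the core of the paper.

\begin{prop}\label{inert}
Let $C$ be a curve and $A\subseteq J_C$ a simple ordinary abelian subvariety of dimension $a$. Set $H=\Theta_C|_A$ and assume that $h^0(H)<2^a$. If a prime $\ell\geq5$ is inert in $F(A)$ and does not divide $h^0(H)$, then it is not special for $A$.
\end{prop}
\begin{proof}
Let $\chi\in A(k)$ have order $\ell$ and let $f\colon Y\arr C$ be the cover defined by $\ker\chi$. We claim that for every line bundle $M$ on $Y$ of degree $g_Y-1$ the closed subset
$$Z_M=\{L\in A\ |\ \Hl^0(Y,M\otimes f^*L)\neq0\}$$
is different from $A$.

Assume that $Z_M=A$. We apply \ref{decomposition} to $f^*A\subseteq J_Y$ and pull back along the isogeny $f^*\colon A\arr f^*A$. Since $\Theta_Y$ pulls back to $\ell\Theta_C$, we get
$$\ell H\equiv D_1+D_2,$$
where the $D_i$ are ample and come from $f^*A$. As $f^*\chi=0$, each $D_i$ is invariant under translation by $\chi$. Thus $\chi\in\ker\phi_{D_i}$, and $\ell$ divides $h^0(D_i)$.

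Let $\delta_i=\delta_{D_i}\in F(A)$ be as in \ref{abelian}. These elements are totally positive, $\delta_1+\delta_2=\ell$, and $h^0(D_i)=h^0(H)\Nm(\delta_i)$. The $\ell$-adic valuation of $\Nm(\delta_i)$ is therefore positive. Because $\ell$ is inert, it is a multiple of $a$. It follows that $h^0(D_i)\geq\ell^a$. The geometric mean is superadditive on positive real vectors, so
$$\ell=\Nm(\delta_1+\delta_2)^{1/a}\geq\Nm(\delta_1)^{1/a}+\Nm(\delta_2)^{1/a}\geq\frac{2\ell}{h^0(H)^{1/a}}>\ell.$$
This contradiction proves the claim.

Now let $\psi$ be any character of $\pi_1(Y)$. As $i$ varies, $M_i=B_Y\otimes L_\psi^{2^i}$ takes only finitely many values. By the claim and \ref{boxall}, the set $\Sigma$ of points of $3$-power order in $\bigcup_iZ_{M_i}$ is finite. Suppose that $\xi\in A(k)$ has $3$-power order and that $\psi\cdot\xi|_{\pi_1(Y)}$ is non-ordinary. By \ref{hasse witt} we have $\xi^{2^i}\in\Sigma$ for some $i$. Since $\xi$ and $\xi^{2^i}$ have the same order, the order of $\xi$ is bounded. So there are only finitely many such $\xi$.
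\end{proof}

\begin{prop}\label{split}
Let $C$ be a curve and $A\subseteq J_C$ a simple ordinary abelian subvariety. All but finitely many of the primes $\ell$ which lie under a prime of degree one of $F(A)$ are special for $A$.
\end{prop}
\begin{proof}
Set $F=F(A)$ and $a=\dim A$. Let $j\colon C\arr A^\vee$ be a morphism for which $j^*\colon A=\Pic^0(A^\vee)\arr J_C$ is the inclusion. Fix an ample line bundle $H$ on $A^\vee$. By \ref{abelian} there is an integer $c\geq1$ such that every $z\in c\sO_F$ is an endomorphism of $A^\vee$ and satisfies $\phi_H\circ z=\phi_{M_z}$ for some line bundle $M_z$ on $A^\vee$. Let $\ell\geq5$ be prime to $c\cdot\disc F$ and let $\lambda$ be a prime of $F$ of degree one over $\ell$. The constants $c_1,c_2$ below do not depend on $\ell$ and $\lambda$.

We first choose a small polarization. Every nonzero ideal $\mathfrak b\subseteq\sO_F$ contains a totally positive element whose conjugates are all at most $c_1\Nm(\mathfrak b)^{1/a}$. Indeed, the product of $\mathfrak b$ with one of finitely many integral ideals representing the narrow class group has a totally positive generator. By Dirichlet's unit theorem its conjugates become comparable after multiplication by the square of a unit. We apply this to $\mathfrak b=c\ell\lambda^{-1}$, which has norm $c^a\ell^{a-1}$. Since $\deg j^*M_z$ is linear in $z$, we obtain $z\in c\ell\lambda^{-1}$ such that $M=M_z$ is ample and
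\begin{equation}\label{small}
\deg j^*M\leq c_2\,\ell^{1-1/a}.
\end{equation}

Next we divide $M$ by $\ell$ on a cyclic cover. The Tate module $T=T_\ell(A^\vee)$ is a module over $\sO_F\otimes\Z_\ell$. Write $T=T_\lambda\oplus T^\lambda$, where $T_\lambda$ is the $\lambda$-component, which has rank $2$ over $\Z_\ell$. The Weil pairing of $M$ is the alternating form
$$e^M(x,y)=e^H(x,zy).$$
Choose a sublattice $T_1$ of index $\ell$ in $T_\lambda$. By the choice of $z$ we have $zT^\lambda\subseteq\ell T$, so $e^M(x,y)$ is divisible by $\ell$ if $x$ or $y$ lies in $T^\lambda$. It is also divisible by $\ell$ if $x,y\in T_1$, because $\bigwedge^2T_1=\ell\bigwedge^2T_\lambda$. Hence $e^M$ is divisible by $\ell$ on $T_1\oplus T^\lambda$.

Let $u\colon A_1\arr A^\vee$ be the isogeny of degree $\ell$ with $T_\ell(A_1)=T_1\oplus T^\lambda$. We have shown that $\phi_{u^*M}$ kills $A_1[\ell]$. By \cite[\S23, Theorem 3]{Mu} this means that
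$$u^*M\simeq\Lambda^{\otimes\ell}$$
for a line bundle $\Lambda$ on $A_1$, which is ample.

Let $\chi\in A(k)$ generate the kernel of $u^\vee$ and set $Y=C\times_{A^\vee}A_1$, with projections $f\colon Y\arr C$ and $j_1\colon Y\arr A_1$. The map $f$ is a $\Z/\ell$-torsor which trivializes the nontrivial line bundle $L_\chi$. So $Y$ is the connected cover defined by $\ker\chi$. Put $\Lambda_Y=j_1^*\Lambda$. Then $\deg\Lambda_Y=\deg j^*M$, and \eqref{small} shows that for large $\ell$
$$\deg\Lambda_Y<\ell(g_C-1)=g_Y-1.$$

We claim that
\begin{equation}\label{effective}
\Hl^0(Y,\Lambda_Y\otimes f^*L)\neq0\quad\text{for all }L\in A.
\end{equation}
Since $\Lambda$ is ample, it has an effective divisor, and its translates are exactly the bundles $\Lambda\otimes L_1$ with $L_1\in\Pic^0(A_1)$. A general translate of the divisor does not contain $j_1(Y)$. So $j_1^*(\Lambda\otimes L_1)$ has a nonzero section for general $L_1$, and by semicontinuity for all $L_1$. Taking $L_1=u^*L$ gives \eqref{effective}.

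Finally, $\Lambda_Y\otimes B_Y^{-1}$ has negative degree. By \ref{odd order} there are an effective divisor $D$ and a character $\psi$ of $\pi_1(Y)$ such that $B_Y\otimes L_\psi\simeq\Lambda_Y(D)$. By \eqref{effective} the bundle $B_Y\otimes L_\psi\otimes f^*L_\xi$ has a nonzero section for every $\xi\in A(k)$ of $3$-power order. The character $\psi\cdot\xi|_{\pi_1(Y)}$ is trivial for at most one such $\xi$. For all the others it is non-ordinary by \ref{hasse witt}.
\end{proof}

\begin{rmk}\label{odd p}
In characteristic $p$ the bundle $B_Y$ has rank $p-1$, and the polarization in \eqref{theta} becomes $(p-1)\Theta_Y$. For $p$ odd this always decomposes, so the proof of \ref{inert} breaks down. We do not know whether its statement remains true.
\end{rmk}

\section{Theorems \ref{jacobian} and \ref{prym}}

\begin{proof}[Proof of Theorem \ref{jacobian} and Theorem \ref{prym}]
We begin with a situation common to both statements. Let $C$ and $C'$ be curves with an isomorphism $\pi_1(C)\simeq\pi_1(C')$. Let $A\subseteq J_C$ and $A'\subseteq J_{C'}$ be ordinary abelian subvarieties whose points of odd order correspond under it. In particular they have the same dimension $a$. Assume that $a\geq2$, that $A$ is simple and that
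\begin{equation}\label{degree}
h^0(\Theta_C|_A)<2^a.
\end{equation}
Let $A''$ be a simple abelian subvariety of $A'$. We regard $F=F(A)$ and $F''=F(A'')$ as subfields of $\overline\Q$, denote by $\widetilde F$ the Galois closure of $F$, and set $E=F''\cap\widetilde F$. Note that
\begin{equation}\label{bound}
[E:\Q]\leq[F'':\Q]=\dim A''\leq a.
\end{equation}
The group $G=\Gal(\widetilde F/\Q)$ acts faithfully and transitively on the $a$ embeddings of $F$.

We claim that the subgroup $G_E=\Gal(\widetilde F/E)$ contains no $a$-cycle. Suppose that $\tau\in G_E$ is one. The restriction $\Gal(\widetilde FF''/F'')\arr G_E$ is bijective, so $\tau$ extends to an automorphism of $\overline\Q$ fixing $F''$. Apply the Chebotarev theorem to this automorphism, in a Galois number field containing $F$ and $F''$. We find infinitely many primes which are inert in $F$ and lie under a prime of degree one of $F''$. By \ref{split} almost all of them are special for $A''$. By \ref{group theoretic} they are then special for $A'$, and hence for $A$. This contradicts \ref{inert} and proves the claim.

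Assume that $a$ is prime. The $a$-cycles of $G$ are its elements of order $a$, so $a$ does not divide $|G_E|$. Since $a$ divides $|G|$, it divides $[E:\Q]$. From \eqref{bound} we get
\begin{equation}\label{prime case}
A''=A'\quad\text{and}\quad F(A')\subseteq\widetilde F.
\end{equation}

Assume instead that $F$ is generic, so that $G=S_a$. The subgroups of $S_a$ of index at most $a$ are $S_a$ itself, the alternating group, the point stabilizers, the dihedral groups of order $8$ if $a=4$, and the transitive copies of $\mathrm{PGL}_2(\F_5)$ if $a=6$. The last two kinds contain an $a$-cycle, and so does the alternating group if $a$ is odd. Thus $G_E$ is a point stabilizer, or else $a$ is even and $G_E$ is the alternating group. Using \eqref{bound} again, we find that one of the following holds:
\begin{enumerate}
\item[(i)] $A''=A'$ and $F(A')\simeq F$;
\item[(ii)] $a$ is even and $\sqrt{\disc F}\in F''$.
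\end{enumerate}
For $a=2$ case (ii) implies case (i). For $a>2$ a generic field of degree $a$ has no quadratic subfield. Therefore (i) holds whenever $A'$ is simple and $F(A')$ is generic as well.

We now prove Theorem \ref{jacobian}. By \ref{group theoretic} the curve $X'$ has genus $g$ and is ordinary. We take $C=X$, $C'=X'$, $A=J$ and $A'=J'$. Condition \eqref{degree} holds because $h^0(\Theta_X)=1$. If $g$ is prime, \eqref{prime case} shows that $J'$ is simple and that $F(J')$ lies in the Galois closure of $F(J)$. Exchanging $X$ and $X'$ gives (1). Statements (2) and (3) and the last assertion follow from the alternative between (i) and (ii), applied to every simple abelian subvariety of $J'$.

For Theorem \ref{prym} we take $C=Y$, $C'=Y'$, $A=P$ and $A'=P'$, so that $a=2g-2$. Let $\gamma$ generate the Galois group of $f\colon Y\arr X$. Then $P=(1-\gamma^*)J_Y$. Its points of odd order are the characters $\xi\cdot(\gamma^*\xi)^{-1}$, where $\xi$ runs over the characters of $\pi_1(Y)$ and $\gamma$ acts by conjugation in $\pi_1(X)$. They therefore correspond to the points of odd order of $P'$.

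The subvarieties $P$ and $f^*J_X$ are complementary in the principally polarized variety $J_Y$. So the polarizations induced on them have the same kernel $P\cap f^*J_X$, and the same degree. The isogeny $J_X\arr f^*J_X$ has degree $3$ and pulls $\Theta_Y$ back to $3\Theta_X$. Hence
$$h^0(\Theta_Y|_P)=3^{g-1}<2^{2g-2},$$
which is \eqref{degree}. We conclude that $F(P)\simeq F(P')$. Now $\gamma^*$ acts on $P$ as a primitive cube root of unity, so $\End(P)\otimes\Q=F(P)(\sqrt{-3})$, and likewise for $P'$. This proves (1).

Identify both endomorphism algebras with one CM field $K$. Let $\pi,\pi'\in K$ be the Frobenius elements of $P$ and $P'$ over the same large field $\F_q$. Since $P$ is ordinary, at each prime of $K$ over $2$ exactly one of $\pi$ and $\overline\pi=q/\pi$ is a unit. Thus these primes form $t$ conjugate pairs, and the set $\Phi$ of primes dividing $\pi$ contains one from each pair. The ideal $(\pi)$ is determined by $\Phi$ and $q$. Define $\Phi'$ in the same way for $\pi'$.

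If $\Phi'=\Phi$, then $\pi/\pi'$ is a unit all of whose conjugates have absolute value $1$, so it is a root of unity. Then $P$ and $P'$ have the same Frobenius polynomial over an extension of $\F_q$, and they are isogenous by Tate's theorem. If $\Phi'=\overline\Phi$ we argue in the same way with $\overline{\pi'}$. This reasoning applies to any two simple ordinary abelian varieties with endomorphism algebra $K$. There are $2^{t-1}$ possible sets $\Phi$ up to conjugation, which proves (2).
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $S$ be the scheme over $\F_2$ of tricanonically embedded smooth curves of genus $g$. Our weighted proportions are ordinary proportions in $S(\F_q)$. The scheme $S$ is smooth and geometrically connected, and for odd $n$ the geometric monodromy group of the $n$-torsion of the universal Jacobian is $\Sp_{2g}(\Z/n)$ (see \cite[\S5]{DM}, \cite[\S10.6]{KS}). The ordinary locus is open and dense \cite{FG}. We use two results of N. Chavdarov \cite{Ch} (see also \cite{Ko}).
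\begin{enumerate}
\item[(a)] In a family with this monodromy, the proportion of $\F_q$-points whose Frobenius polynomial has Galois group $(\Z/2)^g\rtimes S_g$ tends to $1$.
\item[(b)] For $\ell\to\infty$, uniformly in $\mu\in\F_\ell^\times$ and in the monic polynomial $h\in\F_\ell[T]$ of degree $g$, a proportion $(1+o(1))\ell^{-g}$ of the symplectic similitudes with multiplier $\mu$ have characteristic polynomial $T^gh(T+\mu/T)$.
\end{enumerate}

Take an ordinary curve whose Frobenius $\pi$ has the Galois group in (a). Then $F=\Q(\pi+q/\pi)$ is generic of degree $g$. For $n\geq1$ the field $K_n=\Q(\pi^n)$ is a CM field, by ordinarity, and its real subfield is $\Q$ or $F$. In the first case $\Q(\pi)=FK_n$ would have a Galois closure of degree at most $2\cdot g!<2^gg!$. Hence $K_n=\Q(\pi)$ for all $n$. So the Jacobian is geometrically simple, with real Frobenius field $F$. Together with Theorem \ref{jacobian} this proves (1).

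For (2) it is now enough to bound the proportion of those curves as above for which $F$ is isomorphic to a given field $F_0$. Write the Frobenius polynomial as $T^gh(T+q/T)$, so that $F=\Q[T]/(h)$. If $h$ is irreducible modulo $\ell$, then $\ell$ is inert in $F$. If $h$ has $g$ distinct roots modulo $\ell$, then $\ell$ splits completely. So for each $\ell$ the condition $F\simeq F_0$ rules out at least one of these two events.

Fix $m$ large odd primes $\ell_1,\dots,\ell_m$. By (b) each of the two events has probability at least $\epsilon=1/(2\cdot g!)$ among the similitudes modulo $\ell_i$ with multiplier $q$. By the Chebotarev theorem on $S$, the Frobenius classes become equidistributed among the similitudes modulo $\ell_1\cdots\ell_m$ with multiplier $q$. There are only $2^m$ choices for the excluded events. Hence the proportion in question is at most $(1-\epsilon)^m+o(1)$ as $q\to\infty$, uniformly in $F_0$. Since $m$ is arbitrary, (2) follows.
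\end{proof}

\end{document}
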